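\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\db}{\overline{\partial}}
\newcommand{\ui}{\stackrel{\circ}{\subset}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bn}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\title{$L^2$ estimates and existence theorems for the $\db$ operators
in infinite dimensions via finite-dimensional sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
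\maketitle

\begin{abstract}
We give a short proof of the $L^2$ estimate and the existence theorems of
Wang, Yu and Zhang for the $\db$ operators on pseudo-convex domains in
$\ell^2$. We apply the classical basic estimate on the finite-dimensional
sections of the domain and integrate over the remaining variables. No
approximation in the graph norm is needed in infinite dimensions. The
theorems are obtained in full generality, with better constants.
\end{abstract}

\section{Introduction}

An infinite-dimensional Hilbert space is not locally compact and carries no
Lebesgue measure. Cutting off and mollifying, the usual means of passing
from smooth functions to weakly differentiable ones, are therefore hard to
carry out there. This difficulty arises in particular for the equation
\begin{equation}\label{eq}
\db u=f,\qquad\text{where }\db f=0.
\end{equation}

In $\CC^n$, the $L^2$ method of Morrey, Kohn and H\"ormander
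(\cite{Hor65,Hor90}) solves \eqref{eq} with constants independent of $n$.
In infinite dimensions, C.~J.~Henrich (\cite{Hen}) and P.~Raboin
(\cite{Rab}) found solutions defined on proper subspaces, the latter by
combining H\"ormander's estimates with a Gaussian measure. S.~Kusuoka and
S.~Taniguchi (\cite{KT}) studied \eqref{eq} on domains in abstract Wiener
spaces by Malliavin calculus, and L.~Lempert (\cite{Lem}) solved it for
Lipschitz $(0,1)$-forms on balls of $\ell^1$. J.~Yu and X.~Zhang (\cite{YZ})
used dimension-free estimates to treat square-integrable forms on the whole
space $\ell^p$.

General pseudo-convex domains $V\subset\ell^2$ were treated by Z.~Wang,
J.~Yu and X.~Zhang (\cite{WYZ}). Their main estimate,
\cite[Theorem 4.2]{WYZ}, is
\begin{equation}\label{main}
\|T^*f\|_{w_1}^2+\|Sf\|_{w_3}^2\geqslant c_0\|f\|_{w_2}^2,
\qquad\forall\;f\in D_S\cap D_{T^*},
\end{equation}
where $T$ and $S$ are consecutive $\db$ operators between three weighted
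Gaussian $L^2$ spaces. It is accompanied by two existence theorems,
\cite[Theorems 5.1 and 5.2]{WYZ}. The only proof of these results known to
us is the original one. It establishes \eqref{main} for smooth forms and
shows that such forms are dense in $D_S\cap D_{T^*}$ for the graph norm.
The density theorem is the long part: forms are cut off, averaged over all
but $n$ variables, mollified and cut off again, and the effect of each
operation on $S$ and $T^*$ has to be estimated.

We freeze the variables $z_{n+1},z_{n+2},\dots$ instead of averaging over
them, and we prove existence before \eqref{main}. There are three steps.
\begin{itemize}
\item[(1)] The sections of $V$ parallel to $\CC^n$ are pseudo-convex, and a
$\db$-closed form restricts to a $\db$-closed form on almost all of them.
\item[(2)] By duality, solving \eqref{eq} with a bound amounts to an
inequality for the pairing of $f$ with test forms. A test form has finitely
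many coefficients, so its inequality involves derivatives in finitely many
directions only. It can thus be proved on each section and then integrated.
We never solve \eqref{eq} on the sections, so there are no solutions to
select measurably and no limit to take.
\item[(3)] Solvability in two consecutive degrees gives \eqref{main} by an
orthogonal decomposition.
\end{itemize}

The one result that we quote from complex analysis is the textbook
Morrey--Kohn--H\"ormander estimate on a smoothly bounded pseudo-convex set
in $\CC^n$ (Theorem \ref{MKH}). No result of \cite{WYZ} or \cite{YZ} is
used. In particular, the density theorem of \cite{WYZ} is neither needed
nor reproved.

The individual tools are known. The use of dimension-free estimates with a
Gaussian measure goes back to \cite{Rab} and underlies \cite{YZ}.
Describing weak derivatives through almost all sections is standard for
Sobolev spaces, including Gaussian ones (\cite[Chapter 5]{Bog}). Lemma
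\ref{finite} is a dual form of H\"ormander's three-weight argument
(\cite[Sections 4.2 and 4.4]{Hor90}) and is close to the estimates of
\cite{DF,BC}. Our contribution is to show that these tools, together with
the product structure of the coefficients (Lemma \ref{product}), replace
the whole approximation process of \cite{WYZ}.

Section \ref{s2} fixes the notation and recalls the estimate in $\CC^n$.
Section \ref{s3} introduces the $\db$ operators and carries out step (1).
Steps (2) and (3) occupy Section \ref{s4}, and the existence theorems follow
in Section \ref{s5}. Theorems \ref{apriori}, \ref{loc}, \ref{weighted} and
Corollary \ref{cor} contain the results of \cite{WYZ} with the same numbers.

\section{Preliminaries}\label{s2}

\subsection{Notations and definitions}

The setting is that of \cite{WYZ}. Let $V$ be a nonempty open subset of the
complex Hilbert space $\ell^2$. We write $E\ui V$ if $E$ is bounded and $V$
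contains the $r$-neighborhood of $E$ for some $r>0$. Put
$\partial_i\triangleq\partial/\partial z_i$ and
$\db_i\triangleq\partial/\partial\overline{z}_i$.

For $1\leqslant k\leqslant\infty$, let $C^k_F(V)$ consist of the functions
$\phi$ which are continuous on $V$ together with their partial derivatives
of order at most $k$, and satisfy
$$
\sup_E\Big(|\phi|+\sum_{i=1}^\infty
\big(|\partial_i\phi|^2+|\db_i\phi|^2\big)\Big)<\infty,
\qquad\forall\;E\ui V.
$$
The space $\DD(V)$ of test functions, called $C^\infty_{0,F}(V)$ in
\cite{WYZ}, consists of those $\phi\in C_F^\infty(V)$ for which
$\supp\phi\ui V$ and each partial derivative is bounded. For a real function
$\varphi$ and $\zeta\in\CC^n$, write
$$
\LL\varphi(\zeta)\triangleq\sum_{i,j=1}^n
(\partial_i\db_j\varphi)\,\zeta_i\overline{\zeta_j},\qquad
\partial\varphi(\zeta)\triangleq\sum_{i=1}^n(\partial_i\varphi)\,\zeta_i.
$$

The letters $I,J,K,L$ denote strictly increasing multi-indices, which we
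identify with finite subsets of $\NN$. If $i\notin L$ and $J=L\cup\{i\}$,
then $\varepsilon^J_{iL}$ is the sign of the permutation taking $(i,L)$ to
$J$. Otherwise $\varepsilon^J_{iL}\triangleq0$. For a form
$h=\sum_Jh_J\dd\overline z_J$ we set
$h_{iL}\triangleq\sum_J\varepsilon^J_{iL}h_J$.

\subsection{The Gaussian measure on $\ell^2$}

Fix numbers $a_i>0$ with $\sum_ia_i<1$; in particular
$1/(2a_i^2)>1/2$. Let $m$ be the Lebesgue measure on $\CC^n$, and put
$$
\gamma_n\triangleq\sum_{i=1}^n\Big(\frac{|z_i|^2}{2a_i^2}+\ln(2\pi a_i^2)\Big),
\qquad \mathrm{d}\bn^n\triangleq e^{-\gamma_n}\dd m.
$$
Let $P$ be the Borel probability measure on $\ell^2$ under which
$(z_1,\dots,z_n)$ has law $\bn^n$ for every $n$. Once $n$ is fixed, we write
$z=(x,y)$ with $x=(z_1,\dots,z_n)\in\CC^n$ and
$y=(z_{n+1},z_{n+2},\dots)\in\ell^2$. Then $P=\bn^n\times P_n$, where $P_n$
is the law of $y$. Set
\begin{equation}\label{delta}
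\delta_i\phi\triangleq\partial_i\phi-\frac{\overline z_i}{2a_i^2}\phi
=e^{\gamma_n}\partial_i(e^{-\gamma_n}\phi),\qquad i\leqslant n.
\end{equation}

\begin{lemma}\label{separate}
Let $U\subset\ell^2$ be open, let $\mu$ be a finite Borel measure on $U$,
and let $F$ be $\mu$-integrable on every ball $B\ui U$. If
$\int_UF\overline\beta\dd\mu=0$ for all $\beta\in\DD(U)$, then $F=0$ almost
everywhere.
\end{lemma}

\begin{proof}
Let $B\ui U$ be an open ball with center $z^0$ and radius $r$. Put
$b(z)\triangleq\rho(\|z-z^0\|^2)$, where $\rho\in C^\infty(\RR)$ is positive
on $(-\infty,r^2)$ and zero elsewhere. Then $be^{\sqrt{-1}\,l}\in\DD(U)$ for
every real linear form $l$ in finitely many coordinates. Hence the
finite-dimensional marginals of the complex measure $bF\mu$ have zero
Fourier transform, and so they vanish. Since the algebra of cylinder sets
generates the Borel sets, $bF\mu=0$. Thus $F=0$ almost everywhere on $B$,
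and countably many such balls cover $U$.
\end{proof}

\subsection{Pseudo-convex domains and their sections}

The following is the definition of pseudo-convexity in \cite{WYZ} (see
\cite{WZ} for its relation to other definitions). It is assumed throughout
the paper.

\begin{condition}\label{psc}
There is a real function $\eta\in C_F^\infty(V)$ such that
$\LL\eta(\zeta)\geqslant0$ on $V$ for all $n$ and $\zeta\in\CC^n$, and
$V_\tau\triangleq\{z\in V:\eta(z)\leqslant\tau\}\ui V$ for all $\tau\in\RR$.
\end{condition}

For fixed $n$, the sections of $V$ are the open sets
$$
V^y\triangleq\{x\in\CC^n:(x,y)\in V\},\qquad y\in\ell^2.
$$
Each $V_\tau$ is bounded and closed in $\ell^2$. Therefore $\eta(\cdot,y)$
is a $C^\infty$ plurisubharmonic exhaustion function on $V^y$, that is, one
with compact sublevel sets.

\subsection{The basic estimate in $\CC^n$}

Let $G\subset\CC^n$ be bounded and open, and let $\omega\in C^2(\overline G)$
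be real. For $(0,q)$-forms put
$(g,h)_\omega\triangleq\sum_J\int_Gg_J\overline{h_J}\,e^{-\omega}\dd m$, with
norm $\|\cdot\|_\omega$. We regard $\db$, taken in the sense of
distributions, as an operator on $L^2$ forms with its maximal domain. Let
$\db^*_\omega$ be its Hilbert space adjoint for these inner products.

If $\chi\in C^2(\overline G)$ is real, then multiplication by $e^{\pm\chi}$
preserves the domain of $\db$, and
$(\db v,h)_{\omega+\chi}=(\db(e^{-\chi}v),h)_\omega
+(\db\chi\wedge v,h)_{\omega+\chi}$ for $v$ in this domain. Hence
$\db^*_{\omega+\chi}$ and $\db^*_\omega$ have the same domain, on which
\begin{equation}\label{change}
(\db^*_{\omega+\chi}h)_L=(\db^*_\omega h)_L+\sum_{i=1}^n(\partial_i\chi)h_{iL}.
\end{equation}

We shall use the following classical result; see \cite[Proposition 2.1.1
and Theorem 2.1.4]{Hor65} or \cite[Section 4.3]{CS}.

\begin{theorem}[Morrey--Kohn--H\"ormander]\label{MKH}
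Let $G\subset\CC^n$ be a bounded open set with $C^\infty$ pseudo-convex
boundary, let $\Phi\in C^2(\overline G)$ be real, and let
$1\leqslant q\leqslant n$. Every $(0,q)$-form $h$ in the domains of both
$\db$ and $\db^*_\Phi$ satisfies
$$
\sum_{|L|=q-1}\int_G\sum_{i,j=1}^n(\partial_i\db_j\Phi)\,
h_{iL}\overline{h_{jL}}\,e^{-\Phi}\dd m
\leqslant\|\db^*_\Phi h\|_\Phi^2+\|\db h\|_\Phi^2.
$$
\end{theorem}

\section{$\db$ operators on pseudo-convex domains}\label{s3}

Fix integers $s,t\geqslant0$ and a number $c_{I,J}>0$ for each pair of
multi-indices. An $(s,q)$-form on $V$ is a formal sum with Borel
coefficients,
$$
f=\sum_{|I|=s,\,|J|=q}f_{I,J}\dd z_I\wedge\mathrm{d}\overline z_J,
\qquad\text{and}\qquad
|f|^2\triangleq\sum_{I,J}c_{I,J}|f_{I,J}|^2.
$$
We write $f\in L^2_{(s,q)}(V,loc)$ if $\int_E|f|^2\dd P<\infty$ for every
Borel set $E\ui V$. For real $w\in C_F^2(V)$, the Hilbert space
$L^2_{(s,q)}(V,w)$ is defined by the norm
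$\|f\|_w^2\triangleq\int_V|f|^2e^{-w}\dd P$. It lies in
$L^2_{(s,q)}(V,loc)$, because $w$ is bounded on each $E\ui V$.

\begin{definition}
For $u\in L^2_{(s,q-1)}(V,loc)$ and $f\in L^2_{(s,q)}(V,loc)$, the equation
$\db u=f$ means that
\begin{equation}\label{weak}
(-1)^{s+1}\sum_{i,L}\varepsilon^J_{iL}\int_Vu_{I,L}\,
\overline{\delta_i\phi}\dd P=\int_Vf_{I,J}\,\overline\phi\dd P
\end{equation}
whenever $|I|=s$, $|J|=q$ and $\phi\in\DD(V)$.
\end{definition}

Only the $q$ indices $i\in J$ contribute to \eqref{weak}, so the equation
can be read on sections. For fixed $n$, define a $(0,q)$-form on $V^y$ by
$$
f_I^y\triangleq\sum_{J\subset\{1,\dots,n\}}f_{I,J}(\cdot,y)\dd\overline z_J.
$$

\begin{lemma}\label{slice}
Let $u\in L^2_{(s,q-1)}(V,loc)$ and $f\in L^2_{(s,q)}(V,loc)$. For all $n$
and $I$, and $P_n$-almost every $y$, the forms $u_I^y$ and $f_I^y$ are
locally square-integrable on $V^y$. Moreover, $\db u=f$ if and only if, for
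all $n$ and $I$, and $P_n$-almost every $y$,
\begin{equation}\label{sliced}
(-1)^s\,\db u_I^y=f_I^y\quad\text{in the sense of distributions on }V^y.
\end{equation}
In particular, $\db u=f$ implies $\db f=0$.
\end{lemma}

\begin{proof}
Fix $n$ and $I$. Cover $V$ by countably many products $A\times B\ui V$ of
open balls $A\subset\CC^n$ and $B\subset\ell^2$. For each $y$, the balls $A$
with $y\in B$ cover $V^y$. By Fubini's theorem, $u^y_I$ and $f^y_I$ are
square-integrable on $A$ for almost every $y\in B$. This gives the first
assertion.

For $J\subset\{1,\dots,n\}$ with $|J|=q$ and $\alpha\in C_c^\infty(V^y)$, put
$$
\Lambda_y(\alpha)\triangleq\int_{V^y}\Big((-1)^{s+1}\sum_{i,L}
\varepsilon^J_{iL}u_{I,L}(\cdot,y)\overline{\delta_i\alpha}
-f_{I,J}(\cdot,y)\overline\alpha\Big)\dd\bn^n.
$$
By \eqref{delta}, this is the $J$-th coefficient of
$(-1)^s\db u_I^y-f_I^y$ evaluated at the test function
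$e^{-\gamma_n}\overline\alpha$. Thus \eqref{sliced} says that $\Lambda_y=0$
for all such $J$. If $\phi\in\DD(V)$, then $\phi(\cdot,y)\in C_c^\infty(V^y)$,
and \eqref{weak} says that
$$
\int\Lambda_y\big(\phi(\cdot,y)\big)\dd P_n(y)=0.
$$
Every $J$ lies in $\{1,\dots,n\}$ for some $n$, so the ``if'' part follows.

Conversely, suppose that $\db u=f$. Take $\phi(x,y)=\alpha(x)\beta(y)$ with
$\alpha\in C_c^\infty(A)$ and $\beta\in\DD(B)$. Lemma \ref{separate} shows
that, for each $\alpha$, we have $\Lambda_y(\alpha)=0$ for almost every
$y\in B$. Let $\alpha$ run through a countable subset of $C_c^\infty(A)$
which is dense for the $C^1$ norm. Since $\Lambda_y$ is continuous for this
norm, it vanishes on $C_c^\infty(A)$ for almost every $y\in B$. There are
only countably many products $A\times B$, and a distribution which vanishes
locally is zero. This proves \eqref{sliced}.

The last assertion follows from the equivalence, since $\db^2=0$ on $V^y$.
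\end{proof}

We next state the assumptions of \cite{WYZ} on the coefficients.

\begin{condition}\label{upper}
For each $q\geqslant0$,
$\sup\{c_{I,J\cup\{i\}}/c_{I,J}:|I|=s,\ |J|=q,\ i\notin J\}<\infty$.
\end{condition}

\begin{condition}\label{lower}
$c_0\triangleq\inf\{c_{I,L\cup\{i\}}/c_{I,L}:|I|=s,\ |L|=t,\ i\notin L\}>0$.
\end{condition}

\begin{condition}\label{mult}
$c_{I,L\cup\{i\}}\,c_{I,L\cup\{j\}}=c_{I,L}\,c_{I,L\cup\{i,j\}}$ whenever
$|I|=s$, $|L|=t$, and $i,j\notin L$ are distinct.
\end{condition}

The number $c_0$ is the constant $c_0^{s,t}$ of \cite{WYZ}, where the
restriction $i\notin L$ is implicit.

\begin{lemma}\label{product}
Under Conditions \ref{lower} and \ref{mult}, there are numbers $b_I>0$ and
$\lambda_{I,i}\geqslant c_0$ such that
\begin{equation}\label{prod}
c_{I,J}=b_I\prod_{j\in J}\lambda_{I,j}
\end{equation}
whenever $|I|=s$ and $t\leqslant|J|\leqslant t+2$.
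\end{lemma}

\begin{proof}
Among the subsets of size $t$ or $t+1$ of a given set, one can pass from any
one to any other by adding or removing one element at a time. Fix $I$ and
$i$, and consider the ratio $c_{I,J\cup\{i\}}/c_{I,J}$ for such subsets $J$
of $\NN\setminus\{i\}$. By Condition \ref{mult}, these moves do not change
it. Hence it is a constant $\lambda_{I,i}$, and
$\lambda_{I,i}\geqslant c_0$. Consequently
$c_{I,J}/\prod_{j\in J}\lambda_{I,j}$ does not change when an element is
added to a set $J$ of size $t$ or $t+1$. It is therefore a constant $b_I$
for $t\leqslant|J|\leqslant t+2$.
\end{proof}

\begin{definition}\label{TS}
Given real $w_1,w_2,w_3\in C_F^2(V)$, let
$$
L^2_{(s,t)}(V,w_1)\xrightarrow{\ T\ }L^2_{(s,t+1)}(V,w_2)
\xrightarrow{\ S\ }L^2_{(s,t+2)}(V,w_3)
$$
act as $\db$. Their domains $D_T$ and $D_S$ consist of all forms whose $\db$
exists and belongs to the next space. We denote the range of $T$ by $R_T$
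and the kernel of $S$ by $N_S$.
\end{definition}

Both sides of \eqref{weak} are continuous for the weighted norms, so $T$ and
$S$ are closed. By Lemma \ref{slice}, $R_T\subset N_S$. The same lemma shows
that, for $\phi\in\DD(V)$, the $\db$ of
$\phi\dd z_I\wedge\mathrm{d}\overline z_L$ is given by the usual formula; the
resulting form is square-integrable under Condition \ref{upper}. Then $D_T$
is dense by Lemma \ref{separate}, and the adjoint $T^*$ is defined. This is
our only use of Condition \ref{upper}.

\section{$L^2$ estimates on pseudo-convex domains in $\ell^2$}\label{s4}

We begin in $\CC^n$. Given positive numbers $\lambda_i$, put
$\lambda_J\triangleq\prod_{j\in J}\lambda_j$ and, for $(0,q)$-forms,
$$
\langle f,g\rangle_\lambda\triangleq\sum_J\lambda_Jf_J\overline{g_J},\qquad
|f|_\lambda^2\triangleq\langle f,f\rangle_\lambda,\qquad
(\vartheta g)_L\triangleq-\sum_i\lambda_i\,\partial_ig_{iL}.
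$$
Thus $\vartheta$ is the formal adjoint of $\db$ with respect to
$\int\langle\cdot,\cdot\rangle_\lambda\dd m$.

\begin{lemma}\label{finite}
Let $\Omega\subset\CC^n$ be an open set with a $C^\infty$ plurisubharmonic
exhaustion function, and let $1\leqslant q\leqslant n$. Suppose that
$\Phi,\chi\in C^2(\Omega)$ are real, that $\kappa>0$ is continuous, and that
on $\Omega$
\begin{equation}\label{hypn}
\LL\Phi(\zeta)\geqslant2|\partial\chi(\zeta)|^2
+\kappa\sum_{i=1}^n\frac{|\zeta_i|^2}{\lambda_i},
\qquad\forall\;\zeta\in\CC^n.
\end{equation}
Let $f$ be a $(0,q)$-form with $\db f=0$ and
$\int_\Omega|f|_\lambda^2\kappa^{-1}e^{2\chi-\Phi}\dd m<\infty$. Then every
smooth $(0,q)$-form $g$ with compact support in $\Omega$ satisfies
\begin{equation}\label{dualn}
\Big|\int_\Omega\langle f,g\rangle_\lambda\dd m\Big|^2\leqslant
C\int_\Omega\frac{|f|_\lambda^2}{\kappa}e^{2\chi-\Phi}\dd m
\int_\Omega|\vartheta g|_\lambda^2\,e^{\Phi-2\chi}\dd m
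\end{equation}
with $C=2/q$. If $\chi=0$, one may take $C=1/q$.
\end{lemma}

\begin{proof}
Pulling back by $z_i=\sqrt{\lambda_i}\,z_i'$ commutes with $\db$, turns
$\langle\cdot,\cdot\rangle_\lambda$ into the Euclidean inner product, and
multiplies $m$ by a constant. It transforms \eqref{hypn} and \eqref{dualn}
into the same inequalities with all $\lambda_i=1$. So we consider only that
case.

By Sard's theorem, the exhaustion function has a regular value exceeding its
maximum on $\supp g$. The corresponding open sublevel set $G$ contains
$\supp g$, is relatively compact in $\Omega$, and has smooth pseudo-convex
boundary. We work on $G$ and put $\omega\triangleq\Phi-\chi$.

Let $h$ be the orthogonal projection of $e^\omega g$ onto $\ker\db$ for the
inner product $(\cdot,\cdot)_\omega$. Then $e^\omega g-h$ is orthogonal to
$f$. It is also orthogonal to the range of $\db$, so it lies in
$\ker\db^*_\omega$. Since $e^\omega g$ is of class $C^2$ with compact support
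in $G$, it follows that $h$ is in the domain of $\db^*_\omega$, and
\begin{equation}\label{proj}
\int_\Omega\langle f,g\rangle\dd m=(f,h)_\omega,\qquad
\db^*_\omega h=\db^*_\omega(e^\omega g)=e^\omega\vartheta g.
\end{equation}
By \eqref{change}, $\db^*_\Phi h=e^\omega\vartheta g+k$, where
$k_L\triangleq\sum_i(\partial_i\chi)h_{iL}$. Apply Theorem \ref{MKH} to $h$,
and use \eqref{hypn} with $\zeta_i=h_{iL}$. As $\db h=0$ and
$\sum_{i,L}|h_{iL}|^2=q|h|^2$, we obtain
$$
2\|k\|_\Phi^2+q\int_G\kappa|h|^2e^{-\Phi}\dd m
\leqslant\|e^\omega\vartheta g+k\|_\Phi^2
\leqslant2\|e^\omega\vartheta g\|_\Phi^2+2\|k\|_\Phi^2.
$$
If $\chi=0$, then $k=0$ and we omit the last step. In both cases,
$$
\int_G\kappa|h|^2e^{-\Phi}\dd m
\leqslant C\int_\Omega|\vartheta g|^2e^{\Phi-2\chi}\dd m.
$$
Now \eqref{dualn} follows from \eqref{proj} and the Cauchy--Schwarz
inequality
\[
|(f,h)_\omega|^2\leqslant\int_G\frac{|f|^2}{\kappa}e^{2\chi-\Phi}\dd m
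\int_G\kappa|h|^2e^{-\Phi}\dd m.\qedhere
\]
\end{proof}

Integrating \eqref{dualn} over the frozen variables gives the next theorem,
from which all the remaining results follow.

\begin{theorem}\label{core}
Assume Condition \ref{psc}. Let $q\geqslant1$, and suppose that \eqref{prod}
holds for $|I|=s$ and $|J|\in\{q-1,q\}$, with some positive $b_I$ and
$\lambda_{I,i}$. Let $\varphi,\chi\in C_F^2(V)$ be real, let $\kappa>0$ be
continuous, and suppose that on $V$
\begin{equation}\label{hyp}
\LL\varphi(\zeta)+\sum_{i=1}^n\frac{|\zeta_i|^2}{2a_i^2}\geqslant
2|\partial\chi(\zeta)|^2+\kappa\sum_{i=1}^n\frac{|\zeta_i|^2}{\lambda_{I,i}}
\end{equation}
for all $I$, $n$ and $\zeta\in\CC^n$. Put $w\triangleq\varphi-2\chi$. If
$f\in L^2_{(s,q)}(V,loc)$ satisfies $\db f=0$ and
$\int_V|f|^2\kappa^{-1}e^{-w}\dd P<\infty$, then there is
$u\in L^2_{(s,q-1)}(V,w)$ such that
$$
\db u=f,\qquad\|u\|_w^2\leqslant C\int_V\frac{|f|^2}{\kappa}e^{-w}\dd P,
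$$
with $C=2/q$. If $\chi=0$, one may take $C=1/q$.
\end{theorem}

\begin{proof}
Fix $I$, and write
$$
\lambda_i\triangleq\lambda_{I,i},\qquad
f_I\triangleq\sum_Jf_{I,J}\dd\overline z_J,\qquad
M_I\triangleq C\int_V\frac{|f_I|_\lambda^2}{\kappa}e^{-w}\dd P.
$$
By a test form we mean a finite sum $g=\sum_{|J|=q}g_J\dd\overline z_J$ with
$g_J\in\DD(V)$. For such $g$, put
$(\Theta g)_L\triangleq-\sum_i\lambda_i\,\delta_ig_{iL}$. The form $\Theta g$
has finitely many nonzero coefficients. They are bounded and vanish outside
a set $E\ui V$.

\medskip
\textbf{Step 1:} We show that every test form $g$ satisfies
\begin{equation}\label{dual}
\Big|\int_V\langle f_I,g\rangle_\lambda\dd P\Big|^2
\leqslant M_I\int_V|\Theta g|_\lambda^2\,e^w\dd P.
\end{equation}
Choose $n\geqslant q$ so that all the multi-indices occurring in $g$ lie in
$\{1,\dots,n\}$. By Lemma \ref{slice}, $\db f_I^y=0$ for almost every $y$.
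For almost every $y$ we may thus apply Lemma \ref{finite} on $\Omega=V^y$ to
the forms $f_I^y$ and $e^{-\gamma_n}g(\cdot,y)$, with the functions
$\Phi=\varphi(\cdot,y)+\gamma_n$, $\chi(\cdot,y)$ and $\kappa(\cdot,y)$.
Indeed, \eqref{hyp} gives \eqref{hypn}, and the integrability assumption
follows from $M_I<\infty$ by Fubini's theorem. By \eqref{delta},
$\vartheta(e^{-\gamma_n}g)=e^{-\gamma_n}\Theta g$. Also
$|f_I^y|_\lambda\leqslant|f_I(\cdot,y)|_\lambda$. Hence
$$
\Big|\int_{V^y}\langle f_I,g\rangle_\lambda\dd\bn^n\Big|\leqslant
\Big(C\int_{V^y}\frac{|f_I|_\lambda^2}{\kappa}e^{-w}\dd\bn^n\Big)^{1/2}
\Big(\int_{V^y}|\Theta g|_\lambda^2\,e^{w}\dd\bn^n\Big)^{1/2},
$$
all integrands being evaluated at $(\cdot,y)$. Integration with respect to
$P_n$ and the Cauchy--Schwarz inequality give \eqref{dual}.

\medskip
\textbf{Step 2:} Let $\mathcal H$ be the Hilbert space of $(0,q-1)$-forms $v$
on $V$ with squared norm $\int_V|v|_\lambda^2e^{-w}\dd P$. By \eqref{dual},
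the map
$$
e^w\Theta g\longmapsto\int_V\langle f_I,g\rangle_\lambda\dd P
$$
is a well-defined antilinear functional of norm at most $\sqrt{M_I}$ on a
subspace of $\mathcal H$. The Riesz theorem provides $v_I\in\mathcal H$ with
$\|v_I\|_{\mathcal H}^2\leqslant M_I$ and
$$
\int_V\langle v_I,\Theta g\rangle_\lambda\dd P
=\int_V\langle f_I,g\rangle_\lambda\dd P
$$
for all test forms $g$. Take $g=\phi\dd\overline z_J$ and divide by
$\lambda_J$. Since $\lambda_i\lambda_L=\lambda_J$ whenever
$\varepsilon^J_{iL}\neq0$, the result is
$$
-\sum_{i,L}\varepsilon^J_{iL}\int_V(v_I)_L\,\overline{\delta_i\phi}\dd P
=\int_Vf_{I,J}\,\overline\phi\dd P.
$$
So the form $u$ with coefficients $u_{I,L}\triangleq(-1)^s(v_I)_L$ satisfies
\eqref{weak}. Finally, by \eqref{prod},
\[
\|u\|_w^2\leqslant\sum_Ib_IM_I=C\int_V\frac{|f|^2}{\kappa}e^{-w}\dd P.\qedhere
\]
\end{proof}

We turn to \eqref{main}. Let $\varphi,\psi\in C_F^2(V)$ be real, and in
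Definition \ref{TS} take
$$
w_1\triangleq\varphi-2\psi,\qquad w_2\triangleq\varphi-\psi,\qquad
w_3\triangleq\varphi.
$$
In \cite{WYZ}, $\psi$ is chosen to control the gradients of a sequence of
cut-off functions. We allow any $\psi$, and keep only the following
assumption (\cite[Condition 4.3]{WYZ}).

\begin{condition}\label{curv}
For all $n$ and $\zeta\in\CC^n$, we have on $V$
$$
\LL\varphi(\zeta)\geqslant
\Big(2\sum_{i=1}^n|\partial_i\psi|^2+2e^\psi-\frac12\Big)|\zeta|^2.
$$
\end{condition}

\begin{theorem}\label{apriori}
Under Conditions \ref{psc}, \ref{upper}, \ref{lower}, \ref{mult} and
\ref{curv},
\begin{equation}\label{sharp}
\frac{\|T^*f\|_{w_1}^2}{t+1}+\frac{\|Sf\|_{w_3}^2}{t+2}
\geqslant c_0\|f\|_{w_2}^2,\qquad\forall\;f\in D_S\cap D_{T^*}.
\end{equation}
In particular, \eqref{main} holds. Moreover, $R_T=N_S$, and each $f\in N_S$
equals $Tu$ for some $u\in D_T$ with
$c_0(t+1)\|u\|_{w_1}^2\leqslant\|f\|_{w_2}^2$.
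\end{theorem}

\begin{proof}
Take $b_I$ and $\lambda_{I,i}\geqslant c_0$ from Lemma \ref{product}, and put
$\kappa\triangleq2c_0e^\psi$. Since $1/(2a_i^2)>1/2$, Condition \ref{curv}
and the Cauchy--Schwarz inequality give \eqref{hyp} with $\chi=\psi$, and
hence also with $\chi=\psi/2$.

Apply Theorem \ref{core} with $q=t+1$ and $\chi=\psi$. Here $w=w_1$ and
$\kappa^{-1}e^{-w}=e^{-w_2}/(2c_0)$. As $R_T\subset N_S$, this proves the
last sentence of the theorem.

Now let $f\in D_S\cap D_{T^*}$, and write $f=f_1+f_2$ with $f_1\in N_S$ and
$f_2\perp N_S$. Choose $u$ with $Tu=f_1$ as above. Then
$\|f_1\|_{w_2}^2=(f,Tu)_{w_2}=(T^*f,u)_{w_1}$, and the bound on $u$ yields
\begin{equation}\label{f1}
c_0(t+1)\|f_1\|_{w_2}^2\leqslant\|T^*f\|_{w_1}^2.
\end{equation}
The form $Sf$ is $\db$-closed by Lemma \ref{slice}. Apply Theorem \ref{core}
to it with $q=t+2$ and $\chi=\psi/2$. This time $w=w_2$ and
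$\kappa^{-1}e^{-w}=e^{-w_3}/(2c_0)$. We obtain $v\in D_S$ with $Sv=Sf$ and
$c_0(t+2)\|v\|_{w_2}^2\leqslant\|Sf\|_{w_3}^2$. Since $v-f\in N_S$, the
projection of $v$ onto $N_S^\perp$ is $f_2$. Therefore
\begin{equation}\label{f2}
c_0(t+2)\|f_2\|_{w_2}^2\leqslant\|Sf\|_{w_3}^2.
\end{equation}
As $\|f\|_{w_2}^2=\|f_1\|_{w_2}^2+\|f_2\|_{w_2}^2$, the estimate
\eqref{sharp} follows from \eqref{f1} and \eqref{f2}.
\end{proof}

\section{Solving the $\db$ equations}\label{s5}

The existence theorems need only the case $\chi=0$, $q=t+1$ of Theorem
\ref{core}. In the proofs below, $b_I$ and $\lambda_{I,i}\geqslant c_0$ are
given by Lemma \ref{product}.

\begin{theorem}\label{loc}
Assume Conditions \ref{psc}, \ref{lower} and \ref{mult}. Every
$f\in L^2_{(s,t+1)}(V,loc)$ with $\db f=0$ equals $\db u$ for some
$u\in L^2_{(s,t)}(V,loc)$.
\end{theorem}

\begin{proof}
Put $d_j\triangleq\int_{V_{j+1}}|f|^2\dd P<\infty$ and
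$$
H(\tau)\triangleq\sum_{j=1}^\infty\big(j+\ln(1+d_j)\big)
\big(\max\{\tau-j+1,0\}\big)^3,\qquad\tau\in\RR.
$$
The sum is locally finite, so $H$ is a nonnegative, nondecreasing, convex
$C^2$ function. Hence $\varphi\triangleq H(\eta)$ belongs to $C_F^2(V)$, and
$\LL\varphi\geqslant0$. On $V_{j+1}\setminus V_j$ we have
$\varphi\geqslant H(j)\geqslant j+\ln(1+d_j)$. Thus
$\|f\|_\varphi^2\leqslant d_1+\sum_je^{-j}<\infty$. Theorem \ref{core} with
$\kappa=c_0/2$ now gives a solution
$u\in L^2_{(s,t)}(V,\varphi)\subset L^2_{(s,t)}(V,loc)$.
\end{proof}

\begin{theorem}\label{weighted}
Assume Conditions \ref{psc}, \ref{lower} and \ref{mult}. Let
$\varphi\in C_F^2(V)$ be real, and let $c>-1/2$ be a continuous function on
$V$ such that $\LL\varphi(\zeta)\geqslant c|\zeta|^2$ for all $n$ and
$\zeta\in\CC^n$. If $f\in L^2_{(s,t+1)}(V,loc)$ and $\db f=0$, then there is
$u\in L^2_{(s,t)}(V,\varphi)$ with $\db u=f$ and
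$$
\|u\|_\varphi^2\leqslant\frac1{c_0(t+1)}
\int_V\frac{|f|^2}{c+\frac12}\,e^{-\varphi}\dd P,
$$
provided that the right side is finite.
\end{theorem}

\begin{proof}
Apply Theorem \ref{core} with $\kappa=c_0(c+\frac12)$.
\end{proof}

In \cite[Theorem 5.2]{WYZ}, the function $c$ is positive, and the larger
factor $2/c$ stands in place of $1/(c+\frac12)$.

\begin{corollary}\label{cor}
Assume Conditions \ref{psc}, \ref{lower} and \ref{mult}, and let
$\varphi\in C_F^2(V)$ be real with $\LL\varphi\geqslant0$. If
$f\in L^2_{(s,t+1)}(V,\varphi)$ and $\db f=0$, then there is
$u\in L^2_{(s,t)}(V,\varphi)$ with $\db u=f$ and
$$
\int_V\frac{|u|^2e^{-\varphi}}{(1+\|z\|^2)^2}\dd P
\leqslant\frac{\|f\|_\varphi^2}{c_0(t+1)}.
$$
For bounded $V$, it follows that
$c_0(t+1)\|u\|_\varphi^2\leqslant(1+\sup_V\|z\|^2)^2\|f\|_\varphi^2$.
\end{corollary}

\begin{proof}
Put $r\triangleq\|z\|^2$ and $\theta\triangleq2r/(1+r)$. Then
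$$
\LL\theta(\zeta)=\frac{2|\zeta|^2}{(1+r)^2}
-\frac{4\,|\sum_i\overline z_i\zeta_i|^2}{(1+r)^3}\geqslant c|\zeta|^2,
\qquad c\triangleq\frac{2(1-r)}{(1+r)^3}\geqslant-\frac2{27}.
$$
If $r\geqslant1$, then $(c+\frac12)e^\theta\geqslant23e/54>1$. If
$r\leqslant1$, then $c\geqslant(1-\theta)/2\geqslant0$, and so
$(c+\frac12)e^\theta\geqslant c+(1+\theta)/2\geqslant1$. Hence Theorem
\ref{weighted}, applied to $\varphi+\theta$, gives a solution with
$c_0(t+1)\|u\|_{\varphi+\theta}^2\leqslant\|f\|_\varphi^2$. Since
$\theta\leqslant2$, this solution lies in $L^2_{(s,t)}(V,\varphi)$. The
estimate follows from $\theta\leqslant2\ln(1+r)$.
\end{proof}

\begin{remark}
The coefficients $c_{I,J}=\prod_{i\in I}2a_i^2\prod_{j\in J}2a_j^2$ of
\cite{YZ} have $c_0=0$. As observed in \cite{WYZ}, \eqref{main} then carries
no information. Theorem \ref{core} still applies, with
$\lambda_{I,i}=2a_i^2$, $\chi=0$ and $\kappa=1$. For any real
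$\varphi\in C_F^2(V)$ with $\LL\varphi\geqslant0$ and any $\db$-closed
$f\in L^2_{(s,t+1)}(V,\varphi)$, it gives a solution of \eqref{eq} with
$(t+1)\|u\|_\varphi^2\leqslant\|f\|_\varphi^2$.
\end{remark}

\end{document}
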